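# Two-Body Quantum Pumps for the Symmetric Preparation of Cluster States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cluster state can be prepared in constant time, without breaking its protecting symmetry, by pumping it to the boundary of a system in one higher dimension. The static Hamiltonians known to do this need three-body interactions for the 1D cluster state and four- or five-body interactions for 2D cluster states. Tantivasadakarn and Vishwanath asked whether these numbers can be lowered. We show that all of them can be lowered to two, the minimum possible. Our Hamiltonians are time independent, symmetric and exact, with couplings and ancilla dimensions independent of system size. One spin-1 per plaquette suffices for the 1D cluster state, and one four-level ancilla per tetrahedron for the 2D cluster state. With larger ancillas the evolution is the identity on the entire bulk Hilbert space, and the result extends to every group-cohomology pump of a finite unitary symmetry in any dimension. We also show that commuting two-body terms cannot realize these pumps.

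*Introduction.* Some symmetry-protected topological (SPT) phases are resources for measurement-based quantum computation. The 2D cluster state is universal [1], and this power extends into the surrounding phases protected by line or fractal symmetries [2,3]. The symmetry also obstructs preparation, since a symmetric local evolution of constant duration cannot turn a product state into a nontrivial SPT state [4].

Tantivasadakarn and Vishwanath [5] avoided this obstruction using Floquet SPT pumps [6–8]. They evolve a higher-dimensional system for a fixed time under a static symmetric Hamiltonian, which restores the bulk and leaves a cluster state on the boundary. The price is many-body interactions: three-body for the 1D cluster state, four-body for line symmetries, and five-body for the honeycomb fractal symmetry. Noting that universal resource states occur as ground states of two-body Hamiltonians of higher spins [9,10], they asked whether their weights could be reduced.

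To our knowledge, those weights remain the lowest known for static cluster-state pumps. The folded circuits of Ref. [11] use multi-qubit cell gates, and the two-body pivot Hamiltonians of Ref. [12] pump point charges along chains. General tools do not settle the question either. Compiling into two-body pulses gives up time independence. Perturbative gadgets [13,14] and the clock construction of Ref. [15] are approximate. Exact static two-body generators are known for certain multi-qubit gates [16,17], but they flip the data qubits during the evolution, so copies on overlapping cells need not commute.

In this Letter, we show that two-body interactions suffice. Each cell receives an ancilla whose levels form a ring, and each data qubit controls the sign of one hopping amplitude. The spectrum then depends only on the product of the signs, which acts as a flux through the ring. We choose the amplitudes so that the ancilla revives exactly, with a phase set by the flux. Mediators that return and leave a phase are familiar from trapped-ion gates [18], and designing couplings from a spectrum on two shifted lattices is a technique from fractional revival [19]. Our contribution is a mediator that is symmetric, exact for any number of qubits, and commutes with its neighbors.

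We first review the pumps to be reproduced, and then treat the 1D and 2D cluster states. Next we state the general result and two obstructions, and discuss perturbations. The remaining proofs are in the Supplementary Material (SM).

*Cluster states and pumps.* The cluster state on a lattice is $|C\rangle=\prod_{\langle ij\rangle}CZ_{ij}|+\cdots+\rangle$, where $CZ_{ij}=(-1)^{n_in_j}$ and $n_i=(1-Z_i)/2$. Throughout, a finite group $G$ acts by a linear unitary representation on each site. A Hamiltonian is two-body if each term acts on at most two sites.

The pumps of Refs. [5,7,8] have the form $U=\prod_c u_c$, where $u_c$ is a symmetric diagonal gate on a cell $c$ of bounded size. The basic gate involves the parity $w=Z_1\cdots Z_k$. Since $(\sum_j n_j)^2$ is $0$ or $1$ modulo 4 according to whether $w=+1$ or $-1$,

$$e^{i\pi w/4}\propto(-i)^{(\sum_j n_j)^2}=\prod_j(-i)^{n_j}\prod_{i<j}CZ_{ij}.\tag{1}$$

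Suppose that every site lies in four or eight cells, every interior edge in two, and every boundary edge in one. The product of the gates (1) is then the cluster entangler on the boundary. This is the case for the triangles of a Union-Jack cylinder and for the tetrahedra of an FCC slab with $(001)$ faces [5].

We will take $H=\sum_c h_c$, where $h_c$ acts on its own ancilla and involves the data only through diagonal operators. Different $h_c$ therefore commute:

$$e^{-iHt}=\prod_c e^{-ih_ct}.\tag{2}$$

It is enough to produce $u_c$ in a single cell. The evolution time will always be $2\pi$.

*Pumping the 1D cluster state.* Color a square lattice red and blue in a checkerboard pattern, and let $\mathbb Z_2^2$ flip the qubits of either color. Label the corners of a plaquette cyclically, with 1 and 3 red. At its center place a spin-1 with operators $L^x,L^y,L^z$, and take

$$h_\square=\tfrac14(Z_1-Z_3)L^x+\tfrac{\sqrt3}{4}(Z_2+Z_4)L^y.\tag{3}$$

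The red and blue flips act on the spin-1 as the commuting involutions $e^{i\pi L^y}$ and $-e^{i\pi L^x}$. Every term of Eq. (3) is then symmetric, and so is the initial ancilla state $|y\rangle$, defined by $L^y|y\rangle=0$. There are three cases.

1. If $Z_1=Z_3$, then $h_\square|y\rangle=0$ and nothing happens.
2. If $Z_1\ne Z_3$ and $Z_2=Z_4$, the field has magnitude one. The spin rotates by $2\pi$, which is the identity.
3. If $Z_1\ne Z_3$ and $Z_2\ne Z_4$, then $h_\square=\pm L^x/2$. The spin rotates by $\pi$ about $x$, sending $|y\rangle$ to $-|y\rangle$.

The ancilla always returns, and the data acquire the phase

$$(-1)^{(n_1+n_3)(n_2+n_4)}=CZ_{12}CZ_{23}CZ_{34}CZ_{41}.$$

Interior edges cancel between plaquettes. The boundary ends exactly in the cluster state, and the bulk ends in its initial product state.

*Pumping subsystem SPTs.* Equation (3) uses pairs of qubits with the same symmetry charge. Under the planar symmetries of the FCC lattice no two qubits have the same charge, so a different mechanism is needed.

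Split the ancilla space as $V_0\oplus\cdots\oplus V_{\ell-1}$, with $\ell\ge\max(k,3)$ and $V_\ell\equiv V_0$. Let $E$ be Hermitian and block diagonal, and let $T_j$ be a Hermitian hopping between $V_{j-1}$ and $V_j$. We call

$$h=E+\sum_{j=1}^{\ell}\zeta_jT_j\tag{4}$$

a *ring*. Here $k$ of the $\zeta_j$ are the operators $Z_1,\dots,Z_k$, and the others equal 1. This Hamiltonian is two-body.

For signs $z=(z_1,\dots,z_\ell)$, let $\Gamma(z)$ act on $V_j$ as $z_{j+1}\cdots z_\ell$ for $1\le j<\ell$, and as 1 on $V_0$. Conjugation by $\Gamma(z)$ multiplies $T_j$ by $z_j$ for $j\ge2$, and multiplies $T_1$ by $z_2\cdots z_\ell$. In the sector $\zeta_j=z_j$ we therefore have

$$\Gamma(z)\,h\,\Gamma(z)=M_w\equiv E+wT_1+\sum_{j\ge2}T_j.\tag{5}$$

The same operators supply the symmetry. A spin flip $g$ that commutes with $w$ sends $\zeta_j$ to $\chi_j(g)\zeta_j$, with $\prod_j\chi_j(g)=1$. Let it act on the ancilla as $\Gamma(\chi(g))$. This is a linear representation that fixes $V_0$ and leaves every term of Eq. (4) invariant. A planar symmetry acts only on the ancillas of cells that touch its plane.

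For an FCC tetrahedron, take four levels, write $\tau_{ab}=|a\rangle\langle b|+|b\rangle\langle a|$, and set

$$h=\operatorname{diag}\!\left(-\tfrac16,-\tfrac13,\tfrac12,-\tfrac13\right)+\tfrac{\sqrt{70}}{24}(Z_1\tau_{01}+Z_4\tau_{30})+\tfrac{3\sqrt2}{8}(Z_2\tau_{12}+Z_3\tau_{23}).\tag{6}$$

The span of $|0\rangle$, $(|3\rangle+|1\rangle)/\sqrt2$ and $|2\rangle$ is invariant under $M_+$, which acts there as

$$J=\begin{pmatrix}-1/6&\sqrt{35}/12&0\\ \sqrt{35}/12&-1/3&3/4\\0&3/4&1/2\end{pmatrix},\qquad\det(\lambda-J)=\lambda^3-\lambda.$$

The span of $|0\rangle$ and $(|3\rangle-|1\rangle)/\sqrt2$ is invariant under $M_-$. It acts there as the upper left $2\times2$ block of $J$, whose eigenvalues are $1/4$ and $-3/4$.

After time $2\pi$, the state $|0\rangle$ thus returns with phase $1$ if $w=+1$ and $-i$ if $w=-1$. This is the gate (1). Summing Eq. (6) over tetrahedra gives a static two-body Hamiltonian that respects all planar symmetries and pumps the 2D cluster state exactly. Setting $Z_4=1$ gives the Union-Jack pump.

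*General pumps.* The examples above restore one initial state of the ancilla. A Floquet pump in the strict sense acts as the identity on every bulk state, and this too can be achieved.

**Theorem.** Let $G$ permute the basis states of each data site. Let $U=\prod_cu_c$, where each $u_c$ is diagonal and commutes with $G$. In each case below, there are ancillas in each cell, an on-site extension of $G$ to them, and a time-independent symmetric two-body Hamiltonian $H=\sum_ch_c$ with the stated property.

**(a)** If the eigenvalues of each $u_c$ are roots of unity, then one finite-dimensional ancilla per cell gives

$$e^{-2\pi iH}\propto U\otimes\mathbb 1_{\rm anc}.\tag{7}$$

**(b)** If $u_c=e^{i\theta Z_1\cdots Z_k}$ on qubits, with any real $\theta$, then an ancilla of dimension $2\lceil k/2\rceil$ suffices to implement $U$, up to a global phase, in time $2\pi$. The ancilla starts and ends in a symmetric state $|0\rangle$.

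**(c)** In (b), the ancilla can be replaced by $2k+2$ qubits in a symmetric product state. Then $H$ contains only one-qubit fields and two-qubit $ZZ$ and $XX+YY$ couplings. The symmetry acts on these qubits by Pauli $Z$ operators and by exchanges within fixed pairs.

In all cases the ancillas and $h_c$ depend only on $u_c$ and on the action of $G$ on the cell. Group elements that act trivially on a cell act trivially on its ancillas.

Since one-body terms create no entanglement, weight two is optimal.

For (a), we need a ring in which the whole spectrum of $M_+$ lies in $\mathbb Z$ and that of $M_-$ in $\mathbb Z+\varphi$. A closed path needs at least $k$ hops to detect the flux, so the two spectra must have the same first $k-1$ power sums. This is a Prouhet–Tarry–Escott problem, which has also been linked to quantum walks on chains [20]. In the SM we solve it for every rational $\varphi$ and build a ring from the solution.

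The theorem covers every pump of Ref. [5]. For example, the honeycomb fractal gate is

$$(-1)^{(1-P)(1-Q)/4}\propto e^{-i\pi P/4}\,e^{-i\pi Q/4}\,e^{i\pi PQ/4},$$

where $P$ and $Q$ are symmetric products of two and three $Z$ operators. Each factor can be treated as its own cell.

It also covers all group-cohomology pumps [8]. For a class in $\mathcal H^d(G,U(1))$, choose a homogeneous cocycle $\nu$ with values in the $|G|$th roots of unity. Assign the symmetric gate $\nu(g_0,\dots,g_d)^{\pm1}$ to each oriented simplex of a $d$-dimensional bulk. The cocycle condition factorizes this gate over the faces of the simplex. Interior faces cancel, leaving the SPT entangler of Ref. [21] on the boundary.

| Pumped state (bulk) | Earlier weight | Weight here | Ancilla dimension, fixed initial state | Ancilla dimension for Eq. (7) |
|---|---|---|---|---|
| 1D cluster (square) | 4 | 2 | 3 | 32 |
| 1D cluster (Union-Jack) | 3 | 2 | 4 | 8 |
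| 2D cluster (FCC) | 4 | 2 | 4 | 32 |
| 2D fractal cluster (honeycomb stack) | 5 | 2 | at most 6 | finite |
| Cohomology SPT ($d$-dimensional bulk) | $d+1$ | 2 | finite | finite |

The dimensions 8 and 32 for the Union-Jack and FCC cells are minimal for a single ancilla coupled linearly to the $Z_j$ (SM, Sec. IV).

*Obstructions.* Two features of the construction cannot be removed (SM, Sec. V).

First, the terms must not all commute. If commuting, symmetric, finite-range two-body terms generate a unitary that is the identity in the bulk, that unitary cannot create a nontrivial SPT state on the boundary. This holds for sites of any dimension. In particular, grouping the qubits of Ref. [5] into larger sites cannot give a two-body pump, and their weight three is optimal among commuting terms.

Second, the 2D pump needs sites larger than a single qubit. If the planar symmetry acts by a linear representation on each qubit separately, no symmetric two-body evolution takes a symmetric product state to the FCC boundary cluster state, even with time dependence. The exchanged pairs in (c) avoid this obstruction.

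*Symmetric perturbations.* Add any symmetric finite-range perturbation $V(t)$, which may act on the ancillas. The evolution becomes $We^{-2\pi iH}$, where $W$ is generated over the same interval by

$$e^{-iH(2\pi-t)}\,V(t)\,e^{iH(2\pi-t)}.$$

By Eq. (2), this conjugation enlarges the support of each term only by the cells it touches. It preserves norms and symmetry. The output therefore differs from the ideal state by a symmetric finite-range evolution with terms of the same norm, just as for the pumps of Ref. [5]. Errors in the couplings of Eq. (6), or in the duration, are of this type.

The measurement step of Ref. [5] also carries over. For the rings, measure the bulk qubits in the $X$ basis and the ancillas in their level basis. The boundary is left in a joint eigenstate of its spin-flip symmetries, with eigenvalues known from the outcomes. Some $X$-basis product state has the same eigenvalues, so a product of $Z$ operators resets them all to $+1$. We do not claim a size-independent threshold for universality of the corrected state.

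*Discussion.* We have shown that the cluster-state pumps of Ref. [5], and all group-cohomology pumps of finite unitary symmetries, have exact static two-body generators. The many-body interaction is replaced by a symmetry-charged ancilla of bounded dimension. On a closed manifold, Eq. (7) says that $H$ has integer spectrum up to a shift. It thus provides two-body generators, in any dimension, for pump loops of the kind studied in Ref. [12].

Two questions about local dimension remain. We do not know whether three-level ancillas suffice for the 2D cluster state. We also do not know whether the 1D cluster state has a static two-body pump with one qubit per site. A threshold theorem for the measured boundary state would be valuable for all of these pumps.

# Supplementary Material

Up to a global phase, a nontrivial gate $e^{i\theta w}$ equals $e^{i\pi\varphi w}$ with $0<\varphi<1$. It therefore suffices to produce the phase $1$ for $w=+1$ and $e^{-2\pi i\varphi}$ for $w=-1$. Gates with $k\le2$ need no ancilla, so we assume $k\ge3$.

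## I. Rings with a fixed initial state

**Proof of (b).** We use Wendroff's theorem [22] in matrix form. Given $\lambda_0<\mu_1<\lambda_1<\dots<\mu_m<\lambda_m$, there is a real symmetric tridiagonal matrix $J$ with eigenvalues $\lambda_i$ whose leading $m\times m$ block $J'$ has eigenvalues $\mu_i$.

Choose any $m\ge\lceil k/2\rceil$, and set $\lambda_i=i$ and $\mu_i=i-1+\varphi$. Let $a_0,\dots,a_m$ be the diagonal entries of $J$ and $b_1,\dots,b_m$ its off-diagonal entries.

Form a ring with $2m$ levels, labeled modulo $2m$. Give the levels $\pm j$ energy $a_j$. Give the bonds $(j-1,j)$ and $(-j,1-j)$ amplitude $b_j$, divided by $\sqrt2$ when $j=1$ or $j=m$.

On the span of $|0\rangle$, the vectors $(|{-j}\rangle+|j\rangle)/\sqrt2$ with $0<j<m$, and $|m\rangle$, the matrix $M_+$ acts as $J$. In $M_-$ the bond $(0,1)$ has the opposite sign. The state $|0\rangle$ then couples to the chain of vectors $(|{-j}\rangle-|j\rangle)/\sqrt2$, which does not couple to $|m\rangle$. On this subspace $M_-$ acts as $J'$. Hence

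$$e^{-2\pi iM_+}|0\rangle=|0\rangle,\qquad e^{-2\pi iM_-}|0\rangle=e^{-2\pi i\varphi}|0\rangle.$$

Since $\Gamma(z)|0\rangle=|0\rangle$, Eqs. (5) and (2) prove (b). ∎

**Proof of (c).** Take $m=k+1$, and let $Z_j$ control the bond $(2j-1,2j)$. These bonds are disjoint and avoid level 0. Replace the two levels of each controlled bond by $|j,\pm\rangle=(|2j-1\rangle\pm|2j\rangle)/\sqrt2$. In the new basis, the controlled terms are proportional to

$$Z_j\big(|j,+\rangle\langle j,+|-|j,-\rangle\langle j,-|\big).$$

The rest of $h$ is a real symmetric matrix independent of the data.

Introduce one qubit per basis vector, and replace $|a\rangle\langle b|$ by $\sigma_a^+\sigma_b^-$, as in the usual single-excitation encoding. This produces only the couplings listed in (c). The excitation number is conserved, and the one-excitation sector reproduces the ring. The state $|0\rangle$ becomes a product state.

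In the new basis, $\Gamma(\chi(g))$ is a signed permutation. It fixes $|0\rangle$ and can exchange only $|j,+\rangle$ with $|j,-\rangle$. Lift it to the unitary that fixes the empty state and applies the same signed permutation to the $\sigma^+_a$. This lift is a representation made of $Z$ operators and exchanges, and it leaves the encoded Hamiltonian invariant. ∎

## II. Rings that restore every ancilla state

We look for nonempty finite sets $A,B\subset\mathbb Z$ such that

$$\sum_{a\in A}\big[(a+\varphi)^r-a^r\big]=\sum_{b\in B}\big[(b+1)^r-(b+\varphi)^r\big],\qquad r=1,\dots,k-1.\tag{S1}$$

### A. From a solution to a ring

**Lemma 1.** A solution of Eq. (S1) gives a ring of dimension $|A|+|B|$ with $e^{-2\pi ih}\propto e^{i\pi\varphi w}\otimes\mathbb 1$.

*Proof.* If $x_1<y_1<x_2<\dots<x_n<y_n$, partial fractions give

$$\prod_i\frac{\lambda-y_i}{\lambda-x_i}=1-\sum_i\frac{p_i^2}{\lambda-x_i},\qquad p_i^2=(y_i-x_i)\prod_{l\ne i}\frac{x_i-y_l}{x_i-x_l}>0.$$

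Combining this with the identity

$$\det(\lambda-\Lambda-pp^T)=\det(\lambda-\Lambda)\,\big[1-p^T(\lambda-\Lambda)^{-1}p\big]\tag{S2}$$

shows that $\operatorname{diag}(x)+pp^T$ has eigenvalues $y_i$.

Now let $\Lambda=\operatorname{diag}(A)\oplus\operatorname{diag}(B+\varphi)$. Choose a real vector $p$ in the first summand that moves $A$ to $A+\varphi$. Choose a real vector $q$ in the second summand that moves $B+\varphi$ to $B+1$. Both pairs of spectra interlace because $0<\varphi<1$. Define

$$M_+=\Lambda+qq^T,\qquad M_-=\Lambda+pp^T.$$

Their spectra lie in $\mathbb Z$ and $\mathbb Z+\varphi$, respectively. It remains to show that they have the form (5).

Equation (S1) says that $\operatorname{tr}M_+^r=\operatorname{tr}M_-^r$ for $r<k$. Expanding the logarithm at large $\lambda$ gives

$$\det(\lambda-M_+)/\det(\lambda-M_-)=1+O(\lambda^{-k}).$$

By Eq. (S2), this implies $p^T\Lambda^rp=q^T\Lambda^rq$ for $0\le r\le k-2$. With $\xi=(q+p)/2$ and $\eta=(q-p)/2$, we obtain

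$$\xi^T\Lambda^r\eta=0\qquad(0\le r\le k-2),\tag{S3}$$

$$M_\pm=\Lambda+\xi\xi^T+\eta\eta^T\pm(\xi\eta^T+\eta\xi^T).$$

Let $\mathcal K_j=\operatorname{span}(\eta,\Lambda\eta,\dots,\Lambda^{j-1}\eta)$ for $1\le j<k$. Let $\mathcal K_0=0$, and let $\mathcal K_k$ be the whole space. Define $V_j$ as the orthogonal complement of $\mathcal K_{j-1}$ in $\mathcal K_j$, and put $V_0=V_k$.

Since $\Lambda$ is symmetric and $\Lambda\mathcal K_j\subset\mathcal K_{j+1}$, it is block tridiagonal in the order $V_1,\dots,V_k$. Also $\eta\in V_1$, and Eq. (S3) gives $\xi\in V_0$.

Take $T_1=\xi\eta^T+\eta\xi^T$. For $j\ge2$, take $T_j$ to be the part of $\Lambda$ joining $V_{j-1}$ and $V_j$. The remaining terms are block diagonal and define $E$. This is a ring with $\ell=k$ and the required $M_\pm$. Both $e^{-2\pi iM_\pm}$ are scalars, so conjugation by $\Gamma(z)$ leaves them unchanged. ∎

### B. Existence of solutions

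**Lemma 2.** Equation (S1) has a solution for every $k\ge3$ and every rational $\varphi\in(0,1)$.

*Proof.* On polynomials $f$ of degree at most $k-2$, define

$$I_a(f)=\int_a^{a+\varphi}f,\qquad I'_b(f)=\int_{b+\varphi}^{b+1}f.$$

Equation (S1) is equivalent to $\sum_{a\in A}I_a=\sum_{b\in B}I'_b$.

We first allow multiplicities. No $f$ satisfies $I_a(f)>0>I'_a(f)$ for all $a=0,\dots,k-2$. Such an $f$ would have a zero in each of the $k-1$ intervals $(a,a+1)$, and so would vanish identically.

Gordan's theorem [23] states that, for finitely many rational vectors, either some vector has positive inner product with all of them, or a nontrivial nonnegative rational combination of them is zero. Apply it to the $I_a$ and $-I'_b$, and clear denominators. This gives nonnegative integers, not all zero, with

$$\sum_{a=0}^{k-2}\alpha_aI_a=\sum_{b=0}^{k-2}\beta_bI'_b.\tag{S4}$$

Evaluating at $f=1$ shows that each side has a nonzero coefficient.

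We now remove the multiplicities. Choose $N\ge2$ at least as large as every $\alpha_a$ and $\beta_b$. Sort $\{0,\dots,N^{k-1}-1\}$ into classes $R_1,\dots,R_N$ by the base-$N$ digit sum modulo $N$. Prouhet's theorem [24] states that any polynomial of degree at most $k-2$ has the same sum over each class. Set

$$A=\{a+(k-1)s:\ 0\le a\le k-2,\ s\in R_1\cup\dots\cup R_{\alpha_a}\},$$

and define $B$ in the same way from the $\beta_b$. The elements listed in each set are distinct.

The polynomial $\hat f(t)=\sum_{s\in R_i}f(t+(k-1)s)$ does not depend on $i$. Therefore

$$\sum_{a\in A}I_a(f)=\sum_{a=0}^{k-2}\alpha_aI_a(\hat f),\qquad\sum_{b\in B}I'_b(f)=\sum_{b=0}^{k-2}\beta_bI'_b(\hat f).$$

These agree by Eq. (S4). ∎

### C. Explicit solutions for cluster states

For $\varphi=1/4$ and $k=3$, take

$$A=\{\pm1,\pm2,\pm3\},\qquad B=\{-1,0\}.$$

Both sides of Eq. (S1) equal $3/2$ for $r=1$ and $3/8$ for $r=2$. The ancilla has dimension 8.

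For $\varphi=1/4$ and $k=4$, take

$$A=\{-12,\dots,12\}\setminus\{-3\},\qquad B=\{-1,-2,\pm7,\pm8,\pm10\}.$$

The size, sum and sum of squares are $(24,3,1291)$ for $A$ and $(8,-3,431)$ for $B$. Both sides of Eq. (S1) equal $6$, $3$ and $15507/16$ for $r=1,2,3$. The ancilla has dimension 32. This also covers the square plaquette, whose gate is $e^{i\pi Z_1Z_2Z_3Z_4/4}$ times symmetric two-body diagonal gates.

## III. Arbitrary diagonal pumps

**Proof of (a).** Write $u_c=e^{2\pi iF(x)}$, where $x$ runs over configurations of the cell and $F(x)\in[0,1)$ is rational. Let $G_c$ be the finite group of permutations of these configurations induced by $G$. Since $u_c$ is symmetric, $F$ is $G_c$-invariant.

We first ignore the symmetry. Write each single-site projector as $|x_j\rangle\langle x_j|=(1+s_{j,x_j})/2$, where $s_{j,x_j}$ is diagonal with eigenvalues $\pm1$. This expresses $F/|G_c|$ as a rational combination of products of such operators on distinct sites.

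Products with at most two factors enter the Hamiltonian directly, with a minus sign. For each longer product that gives a nontrivial gate, we use a separate ring from Lemmas 1 and 2. This is allowed because Eq. (5) needs only commuting controls with eigenvalues $\pm1$. Let $\mathcal A$ be the tensor product of the ring spaces. All these contributions commute, so their sum $h'$ is two-body and satisfies

$$e^{-2\pi ih'}\propto e^{2\pi iF/|G_c|}\otimes\mathbb 1_{\mathcal A}.$$

To restore the symmetry, take the ancilla of the cell to be $\bigotimes_{g\in G_c}\mathcal A_g$, with $G$ permuting the copies by left multiplication. Let $h'_g$ be $h'$ conjugated by $g$ on the data and acting on the copy $\mathcal A_g$. The symmetry permutes the $h'_g$, so $h_c=\sum_gh'_g$ is symmetric. It is two-body because $g$ acts on-site.

The $h'_g$ commute. By the invariance of $F$, each generates $e^{2\pi iF/|G_c|}\otimes\mathbb 1$ up to a phase. Thus $e^{-2\pi ih_c}\propto u_c\otimes\mathbb 1$, and Eq. (2) gives Eq. (7). Any state with the same vector in every copy is a symmetric initial state of the ancilla. ∎

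For parity gates with spin-flip symmetries these copies are unnecessary, since the ring (4) is already symmetric.

## IV. Lower bound on the ancilla dimension

Let $h=O_0+\sum_{j=1}^kZ_jO_j$, where the $O_j$ act on an ancilla of dimension $D$. Suppose that $h$ is symmetric under all even spin flips, as it must be on a Union-Jack triangle or an FCC tetrahedron. Suppose also that $e^{-2\pi ih}\propto e^{i\pi w/4}\otimes\mathbb 1$. We show that $8\mid D$ for $k=3$ and $32\mid D$ for $k=4$.

By symmetry, the spectrum of $h(z)$ depends only on $w$. After a constant shift it is $\{a_i\}$ for $w=+1$ and $\{b_i+1/4\}$ for $w=-1$, with integers $a_i,b_i$.

For $r<k$, the trace of $h(z)^r$ is a function of $w$ and has degree less than $k$ in $z$. It is therefore constant. The two spectra have equal power sums below order $k$, so

$$\sum_i(1+x)^{a_i}\equiv\Big(1+\frac x4-\frac{3x^2}{32}+\frac{7x^3}{128}-\cdots\Big)\sum_i(1+x)^{b_i}\pmod{x^k}.$$

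Both sums are power series with integer coefficients. Write the sum on the right as $D+f_1x+f_2x^2+\cdots$.

Integrality at order $x^2$ gives $8f_1\equiv3D\pmod{32}$. Hence $D=8D'$ and $f_1\equiv3D'\pmod4$. For $k=4$, integrality at order $x^3$ also gives $8f_2-3f_1+14D'\equiv0\pmod{32}$. Modulo 4 this reads $5D'\equiv0$, so $32\mid D$. ∎

## V. Proofs of the obstructions

### A. Commuting two-body terms

The special structure of commuting two-body interactions is well known [25]. Here a direct argument suffices.

Suppose the terms of $H$ are two-body, finite range, mutually commuting and individually symmetric, and that $U=e^{-iHt}$ is the identity on every bulk site. Combine terms so that $U$ is a product of commuting symmetric gates, with at most one gate $u_{jl}$ per pair of sites.

For a bulk site $j$, let $U_j$ be the product of the gates that touch $j$. Every operator $O_j$ on this site obeys $U_jO_jU_j^\dagger=UO_jU^\dagger=O_j$. Thus $U_j$ acts trivially on $j$.

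The only gate in $U_j$ that touches a neighbor $l$ is $u_{jl}$, so

$$u_{jl}O_lu_{jl}^\dagger=U_jO_lU_j^\dagger.$$

The left side is supported on $\{j,l\}$, and the right side acts trivially on $j$. Hence $u_{jl}$ preserves the operator algebra of site $l$. Automorphisms of a matrix algebra are inner, so $u_{jl}=v_j\otimes v_l$. Since $u_{jl}$ is symmetric, each factor commutes with the symmetry up to a phase.

Every gate that touches the bulk therefore maps symmetric product states to symmetric product states. The remaining gates form a symmetric finite-depth circuit on the boundary. On a sample large compared with the interaction range, such a circuit cannot create a nontrivial SPT state [4]. ∎

### B. One qubit per site

Consider the FCC slab with any number of additional qubits, each carrying a linear representation of the planar symmetry group. In a suitable basis, each group element acts on qubit $l$ as $\pm1$ or $\pm X_l$. It sends $Z_l$ to $\chi_l(g)Z_l$, for a character $\chi_l$.

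A Pauli string is symmetric exactly when the characters of the sites where it equals $Y$ or $Z$ multiply to 1. A symmetric Hamiltonian contains only symmetric strings.

Fix a boundary data qubit $j$, and let

$$\Pi=\prod_{l:\ \chi_l=\chi_j}X_l.$$

The character $\chi_j$ is nontrivial. A symmetric string of weight at most two therefore has $Y$ or $Z$ on either zero or two of the sites in this product. So $\Pi$ commutes with every symmetric two-body Hamiltonian, whatever its range or time dependence.

A symmetric product state is an eigenstate of $\Pi$, and it remains one under the evolution. The three planes through $j$ meet in no other data qubit, so $\Pi$ acts on the boundary data as $X_j$ alone. A final state $|C\rangle\otimes|\psi\rangle$ would then make $|C\rangle$ an eigenstate of $X_j$. This contradicts $\langle C|X_j|C\rangle=0$. ∎
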